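\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\HH}{\mathcal H}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\lit}{lit}
\DeclareMathOperator{\gain}{gain}

\title{Edge modification above packing bounds:\\ additive parameter dependence and a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider edge modification problems whose input includes vertex-disjoint induced subgraphs, each requiring at most $t$ modifications, and where the budget exceeds the resulting lower bound by $\ell$. Van Bevern, Froese, and Komusiewicz proved that \textsc{Triangle Deletion}, \textsc{Feedback Arc Set in Tournaments}, and \textsc{Cluster Editing} are fixed-parameter tractable with respect to $t$ and $\ell$. For the last two problems, the exponents of their running times depend on the product $t\ell$. We remove this dependence. We solve \textsc{Feedback Arc Set in Tournaments} in $2^{O(\sqrt{t+\ell})}n^{O(1)}$ time, which matches the best known bound for the solution size. A minimum solution can be found within this bound without being given the packing, and the result extends to overlapping and fractional packings. We solve \textsc{Cluster Editing} in $(2t+3)^\ell\cdot 1.62^t\cdot n^{O(1)}$ time, so the exponent is $O(t+\ell\log\ell)$. Removing the logarithm, here or for \textsc{Triangle Deletion}, would solve 3-SAT with $m$ clauses in $2^{O(m/\log m)}$ time. Finally, for every graph $F$ with at least four vertices, we show that \textsc{$F$-free Editing} is NP-hard for $\ell=0$ and constant $t$. This determines all graphs $F$ for which the parameterization is tractable.
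\end{abstract}

\section{Introduction}

Edge modification problems ask how many edges must be inserted or deleted to give a graph a prescribed property. In \textsc{$F$-free Editing}, the property is to have no induced subgraph isomorphic to a fixed graph $F$. We call a set of modifications that achieves this a \emph{solution} and write $\tau(G)$ for the minimum size of a solution for $G$. Deciding whether $\tau(G)\le k$ is NP-hard whenever $F$ has at least three vertices~\cite{ASS}, and can be done in $2^{O(k)}n^{O(1)}$ time~\cite{Cai}. Prominent cases are \textsc{Triangle Deletion} ($F=K_3$) and \textsc{Cluster Editing} ($F=P_3$). A directed relative is \textsc{Feedback Arc Set in Tournaments} (FAST), where arcs are reversed to destroy all directed triangles.

\paragraph{Parameterization above packings.}
The number $k$ is often large. Van Bevern, Froese, and Komusiewicz~\cite{BFK} therefore proposed to count only the modifications that are not explained by small disjoint parts of the input.

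\begin{problem}[\textsc{$F$-free Editing with Cost-$t$ Packing}]\leavevmode\\
\emph{Input:} A graph $G$, an integer $k$, and a set $\HH$ of vertex-disjoint induced subgraphs of $G$, each satisfying $1\le\tau(H)\le t$.\\
\emph{Question:} Is $\tau(G)\le k$?
\end{problem}

The variant for FAST is defined in the same way. The packing gives the lower bound $h(\HH):=\sum_{H\in\HH}\tau(H)$, and the parameter is $\ell:=k-h(\HH)$. The main results of~\cite{BFK} are algorithms whose running times, up to polynomial factors, are
\begin{itemize}
\item $(2t+3)^\ell\cdot 2.076^t$ for \textsc{Triangle Deletion},
\item $2^{O(\sqrt{t\ell})}+2^{O(\sqrt t)}$ for FAST, and
\item $1.62^{(2t+1)\ell}+1.62^t$ for \textsc{Cluster Editing}.
\end{itemize}
The last two are obtained by reducing the instance until $k\le(2t+1)\ell$ and then calling an algorithm for the parameter $k$. A packing of richer subgraphs may decrease $\ell$, but in these bounds its cost $t$ is paid again for every unit of $\ell$. The same paper proves NP-hardness for $\ell=0$ when $F$ is a clique on at least six vertices. It asks for a general separation of the tractable cases from the hard ones, and names $P_4$, $K_4$, the claw, and the diamond as the first open cases.

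\paragraph{Related work.}
Later work has mostly concerned overlapping packings. Li, Pilipczuk, and Sorge~\cite{LPS} showed that \textsc{Cluster Editing} is NP-hard at the bound given by $P_3$s that pairwise share at most one vertex, even if each vertex lies in at most 23 of them. Froese et al.~\cite{FKSSS} regained tractability by adding the number of deletions to the parameter. Bessy, Bougeret, and Thiebaut~\cite{BBT} showed that it is NP-complete to decide whether a tournament has a feedback arc set and an arc-disjoint cycle packing of equal size. FAST can be solved in $2^{O(\sqrt k)}n^{O(1)}$ time~\cite{Feige,KS,FP}. It is also fixed-parameter tractable with respect to degreewidth~\cite{KL}, the least possible maximum number of backward arcs at a vertex~\cite{DIRT}, which is at most $t+\ell$ in yes-instances.

Recent preprints refute the Exponential Time Hypothesis~\cite{Ant,OAI}; the best bound we know for 3-SAT with $m$ clauses is now $2^{O(m/\sqrt{\log m})}$~\cite{Ant}. Building on this, Firbas and Sorge~\cite{FS} and Kundu et al.~\cite{KPSXZ} solve \textsc{Cluster Editing} in $2^{o(k)}n^{O(1)}$ time. Substituting these algorithms into~\cite{BFK} gives the exponent $o(t\ell)$. This route cannot reach $(t\ell)^{1-\varepsilon}$ under the Satisfiability Hypothesis~\cite{SH,MIT}, which excludes $2^{O(m^{1-\varepsilon})}$-time algorithms for 3-SAT for every $\varepsilon>0$. None of our proofs depends on these preprints.

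\paragraph{Our results.}
We begin with the range of the problem. For every graph $F$ with at least four vertices, there is a constant $t$ such that \textsc{$F$-free Editing with Cost-$t$ Packing} is NP-hard for $\ell=0$ (Theorem~\ref{thm:dich}). Thus, unless P${}={}$NP, the problem is fixed-parameter tractable with respect to $(t,\ell)$ if and only if $F$ has at most three vertices. For the tractable cases we prove the following.
\begin{enumerate}
\item[(i)] FAST with a cost-$t$ packing can be solved in $2^{O(\sqrt{t+\ell})}n^{O(1)}$ time (Corollary~\ref{cor:fast}). If the packing is only arc-disjoint and each vertex lies in at most $c$ of its members, then the exponent is $O(c\sqrt t+\sqrt\ell)$. Moreover, a minimum feedback arc set can be computed from the tournament alone, within the bound given by its best fractional packing (Theorem~\ref{thm:fast}).
\item[(ii)] \textsc{Cluster Editing} with a cost-$t$ packing can be solved in $(2t+3)^\ell\cdot\Gamma(n,t)\cdot n^{O(1)}$ time, where $\Gamma(n,t)$ is the time needed to solve \textsc{Cluster Editing} with budget $t$ (Theorem~\ref{thm:ce}). This is $2^{O(t+\ell\log(\ell+1))}n^{O(1)}$.
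\item[(iii)] For both \textsc{Cluster Editing} and \textsc{Triangle Deletion}, 3-SAT with $m$ clauses reduces to instances with $t=O(m^{5/6})$ and $\ell=O(m/\log m)$ (Theorem~\ref{thm:log}).
\end{enumerate}
For $t=\ell$, the exponent drops from $O(\ell)$ to $O(\sqrt\ell)$ for FAST, and from nearly $\ell^2$ to $O(\ell\log\ell)$ for \textsc{Cluster Editing}. With an empty packing we have $\ell=k$, so an exponent $o(\sqrt{t+\ell})$ in (i) would improve the known bound for FAST itself. In (ii) we fall short of the exponent $O(t+\ell)$. By (iii), that exponent would give a $2^{O(m/\log m)}$-time algorithm for 3-SAT, and an exponent $O((t+\ell)^{1-\varepsilon})$ would refute the Satisfiability Hypothesis.

\paragraph{Organization of this work.}
Sections~\ref{sec:prelim} and~\ref{sec:approach} contain notation and the common ideas. Section~\ref{sec:fast} treats FAST and Section~\ref{sec:ce} treats \textsc{Cluster Editing}. The hardness results are in Section~\ref{sec:hard}, and Section~\ref{sec:concl} lists open questions.

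\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are finite and simple, $n$ is the number of vertices of the input, and logarithms are binary. We write $uv$ for the pair $\{u,v\}$. The graph $G\sd S$ arises from $G$ by modifying every pair in $S$. The restriction of a solution to a vertex set $W$ is a solution for $G[W]$. The vertex cover number of $X$ is $\vc(X)$.

The \emph{book} $B_p$ consists of an edge and $p$ pairwise nonadjacent common neighbors of its ends; $B_2$ is the diamond. The \emph{claw} is $K_{1,3}$. The \emph{paw} and the \emph{bull} are triangles with a pendant vertex attached to one and to two of their vertices, respectively. The \emph{house} is the complement of $P_5$. The \emph{sun} consists of a central triangle and, for each of its edges, a new vertex adjacent to both ends.

\paragraph{Parameters.}
A problem is \emph{fixed-parameter tractable} with respect to $(t,\ell)$ if it can be solved in $f(t,\ell)\cdot n^{O(1)}$ time. Our algorithms that receive a packing first compute $\tau(H)$ for all $H\in\HH$ and reject if $\ell<0$. We therefore assume $t\ge1$ and $\ell\ge0$.

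\section{General Approach}\label{sec:approach}

We make no attempt to bound $k$. Instead, we use that a solution is spread out: apart from $\ell$ pairs, it consists of vertex-disjoint pieces of size at most $t$.

\begin{definition}[Parts and excess]
The \emph{parts} of an instance are the vertex sets of the packing graphs and the singletons formed by all other vertices. For a part $W$, let $b_W:=\tau(G[W])$, where $G$ is the input graph. A pair is \emph{external} if it meets two parts. The \emph{excess} of a set $S$ of pairs is
\[
\exc(S):=|\{p\in S: p\text{ is external}\}|+\sum_{W}\max\Bigl\{0,\ \bigl|S\cap\tbinom W2\bigr|-b_W\Bigr\}.
\]
\end{definition}

A solution for the input graph contains at least $b_W$ pairs inside each part $W$. This gives the following.

\begin{observation}\label{obs:excess}
Every solution $S$ for the input graph satisfies $\exc(S)=|S|-h(\HH)$. In particular, if $\ell=0$, then a solution of size at most $k$ consists of an optimal solution for each packing graph and contains no external pair. We call such a solution \emph{tight}.
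\end{observation}

For FAST, we show that a solution of small excess cannot be dense between any two large vertex sets, and that this property alone suffices. For \textsc{Cluster Editing}, we branch on the excess. The graph changes during the branching, but the parts and the numbers $b_W$ stay fixed.

\begin{definition}[Branching set]
A set $B$ of pairs is a \emph{branching set} for a graph $G$ if every solution $S$ for $G$ contains a pair $p\in B$ with $\exc(S\setminus\{p\})<\exc(S)$.
\end{definition}

\begin{lemma}\label{lem:branch}
Let $B$ be a branching set for $G$. Then $G$ has a solution of excess at most $\ell$ if and only if, for some $p\in B$, the graph $G\sd\{p\}$ has a solution of excess at most $\ell-1$.
\end{lemma}
\begin{proof}
If $S$ is a solution for $G$ and $p\in S$, then $S\setminus\{p\}$ is a solution for $G\sd\{p\}$. Conversely, if $S'$ is a solution for $G\sd\{p\}$, then $S'\sd\{p\}$ is a solution for $G$, and its excess is at most $\exc(S')+1$.
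\end{proof}

\section{Feedback Arc Set in Tournaments}\label{sec:fast}

Let $G=(V,A)$ be a tournament. An arc is \emph{backward} in an ordering of $V$ if its head precedes its tail. The minimum number of backward arcs is $\tau(G)$, and orderings that attain it are \emph{optimal}. We write $X<_\pi Y$ if every vertex of $X$ precedes every vertex of $Y$ in the ordering $\pi$.

\subsection{Sparse orderings}

\begin{definition}[Sparsity and distance]
An ordering $\pi$ is \emph{$\mu$-sparse} if, whenever $X<_\pi Y$, at most $\mu\sqrt{|X||Y|}$ arcs lead from $Y$ to $X$. Let $\mu(G)$ be the least $\mu$ such that $G$ has a $\mu$-sparse ordering. For two orderings of the same set, let
\[
d(\pi,\sigma):=\max\{|X||Y| : X<_\pi Y\text{ and }Y<_\sigma X\}.
\]
\end{definition}

The function $d$ is symmetric. Restricting orderings to a subset of the vertices preserves $\mu$-sparsity and does not increase $d$. Packings yield sparse orderings even if they overlap.

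\begin{definition}[Fractional packing]
A \emph{fractional packing} is a family of subtournaments $H$ with weights $z_H\ge0$ such that $z(a):=\sum_{H:\,a\in A(H)}z_H\le1$ for every arc $a$. Its \emph{value} and its \emph{load} are
\[
h:=\sum_H z_H\,\tau(H)\qquad\text{and}\qquad\lambda:=\max_{v\in V}\sum_{H:\,v\in V(H)}z_H\sqrt{\tau(H)}.
\]
\end{definition}

A vertex-disjoint cost-$t$ packing with unit weights has load at most $\sqrt t$.

\begin{lemma}\label{lem:packing}
Given a fractional packing of value $h$ and load $\lambda$, every ordering $\pi$ with at most $h+\ell$ backward arcs is $(\lambda+\sqrt\ell)$-sparse.
\end{lemma}
\begin{proof}
Let $B$ be the set of backward arcs and let $\varepsilon_H:=|B\cap A(H)|-\tau(H)\ge0$. Then
\[
\sum_{a\in B}(1-z(a))+\sum_H z_H\varepsilon_H=|B|-h\le\ell,
\]
and all terms on the left are nonnegative. Let $X<_\pi Y$ and let $B_0\subseteq B$ be the set of arcs from $Y$ to $X$. With $x_H:=|X\cap V(H)|$ and $y_H:=|Y\cap V(H)|$, we have
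\[
|B_0\cap A(H)|\le\min\{x_Hy_H,\ \tau(H)+\varepsilon_H\}\le\varepsilon_H+\sqrt{\tau(H)\,x_Hy_H}.
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
|B_0|&=\sum_{a\in B_0}(1-z(a))+\sum_H z_H\,|B_0\cap A(H)|\\
&\le\ell+\Bigl(\sum_H z_H\sqrt{\tau(H)}\,x_H\Bigr)^{1/2}\Bigl(\sum_H z_H\sqrt{\tau(H)}\,y_H\Bigr)^{1/2}
\le\ell+\lambda\sqrt{|X||Y|}.
\end{align*}
If $\ell\le|X||Y|$, then $\ell\le\sqrt{\ell|X||Y|}$ and the claim follows. Otherwise, $|B_0|\le|X||Y|\le\sqrt{\ell|X||Y|}$.
\end{proof}

The next lemma is the main step. It shows that one sparse ordering, which need not be optimal, confines all optimal orderings.

\begin{lemma}\label{lem:exchange}
If $\pi$ is $\mu$-sparse and $\sigma$ is optimal, then $d(\pi,\sigma)\le144\mu^2$.
\end{lemma}
\begin{proof}
Let $X<_\pi Y$ attain $d(\pi,\sigma)$, with $a:=|X|$ and $b:=|Y|$. We may assume $a,b\ge1$. Split $\pi$ into a prefix $L\supseteq X$ and a suffix $R\supseteq Y$. List $L$ as $l_1,l_2,\dots$ from right to left in $\sigma$, and list $R$ as $r_1,r_2,\dots$ from left to right in $\sigma$. Let
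\[
D:=\{(i,j): r_j\text{ precedes }l_i\text{ in }\sigma\}.
\]
If $(i,j)\in D$, then $\{r_1,\dots,r_j\}<_\sigma\{l_1,\dots,l_i\}$. Hence $D$ is closed under decreasing either coordinate, and $ij\le ab$ for all $(i,j)\in D$ by the choice of $X$ and $Y$. Since $Y<_\sigma X$, we have $(a,b)\in D$.

Let $a':=\lfloor a/2\rfloor$ and $b':=\lfloor b/2\rfloor$. Consider the interval of $\sigma$ from $r_{b'+1}$ to $l_{a'+1}$. Within it, move the vertices of $L$ in front of those of $R$, keeping the order inside $L$ and inside $R$. This changes the relative order of exactly the pairs $l_ir_j$ indexed by
\[
Q:=\{(i,j)\in D: i>a'\text{ and }j>b'\}.
\]
We have $|Q|\ge(a-a')(b-b')\ge ab/4$. Since $\sigma$ is optimal, at least half of these pairs are arcs from $R$ to $L$.

On the other hand, $(i,j)\in Q$ implies $j>b/2$ and thus $a'<i<2a$. Likewise, $b'<j<2b$. So $Q$ involves at most $3a/2$ vertices of $L$ and at most $3b/2$ vertices of $R$. The sparsity of $\pi$ gives $ab/8\le\frac32\mu\sqrt{ab}$, that is, $ab\le144\mu^2$.
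\end{proof}

\begin{lemma}\label{lem:triangle}
All orderings $\pi,\sigma,\sigma'$ satisfy $d(\sigma,\sigma')\le4\max\{d(\pi,\sigma),d(\pi,\sigma')\}$.
\end{lemma}
\begin{proof}
Let $X,Y$ be nonempty with $X<_\sigma Y$ and $Y<_{\sigma'}X$. Read $\pi$ from the left until at least half of $X$ or at least half of $Y$ has been seen. This yields $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'||Y'|\ge|X||Y|/4$ and either $X'<_\pi Y'$ or $Y'<_\pi X'$. In the first case, $|X'||Y'|\le d(\pi,\sigma')$. In the second, $|X'||Y'|\le d(\pi,\sigma)$.
\end{proof}

\subsection{A subexponential algorithm}

As in the algorithm of Fomin and Pilipczuk~\cite{FP}, we list a small family of candidate prefixes and compute a shortest path through it. The sets in the next lemma also occur in their work on cutwidth, where a count by partition numbers loses a factor $\sqrt{\log r}$ in the exponent. We count them directly.

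\begin{lemma}\label{lem:count}
Given an ordering $\sigma$ and an integer $r\ge1$, one can compute in $2^{O(r)}n^{O(1)}$ time a family of at most $(n+1)2^{16r}$ sets that contains every prefix of every ordering $\sigma'$ with $d(\sigma,\sigma')\le r^2$.
\end{lemma}
\begin{proof}
Name the vertices $1,\dots,n$ according to $\sigma$. A prefix $P$ of $\sigma'$ is determined by $p:=|P|$ and the two sets of positive integers
\[
D^+:=\{v-p: v\in P,\ v>p\},\qquad D^-:=\{p+1-v: v\notin P,\ v\le p\}.
\]
Suppose that exactly $j\ge1$ elements of $D^+$ are at least $x$. Then $j$ vertices of $P$ are at least $p+x$, and $x-1+j\ge x$ of the smaller vertices are outside $P$. These two groups appear in opposite orders in $\sigma$ and $\sigma'$, so $jx\le r^2$. The same holds for $D^-$ by symmetry.

Thus, for every $i\ge0$, each of the two sets contains at most $r/2^i$ of the $2^ir$ integers in $(2^ir,2^{i+1}r]$. Recall that $\sum_{j\le s}\binom Nj\le(eN/s)^s$ for real $0<s\le N$. Allowing any subset of $\{1,\dots,r\}$, the number of candidates for each set is at most
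\[
2^r\prod_{i\ge0}(e\,4^i)^{r/2^i}=(32e^2)^r<2^{8r}.
\]
We list the candidates interval by interval and combine them with all values of $p$.
\end{proof}

We need a first ordering to apply Lemma~\ref{lem:count} to. It is supplied by adding vertices one at a time, as in iterative compression~\cite{RSV}.

\begin{lemma}\label{lem:algo}
There is an algorithm $\mathcal A$ that, given $G$ and an integer $\mu\ge1$, outputs an ordering in $2^{O(\mu)}n^{O(1)}$ time. If $\mu\ge\mu(G)$, then this ordering is optimal.
\end{lemma}
\begin{proof}
Let $V=\{v_1,\dots,v_n\}$ and $V_i:=\{v_1,\dots,v_i\}$. We compute orderings $\sigma_i$ of $V_i$, starting with the trivial ordering $\sigma_1$. Given $\sigma_i$, let $\mathcal P$ be the family from Lemma~\ref{lem:count} for $r:=24\mu$, and let $\mathcal P'$ contain $P$ and $P\cup\{v_{i+1}\}$ for all $P\in\mathcal P$. Form a digraph on $\mathcal P'$ with an arc from $P$ to $P\cup\{v\}$ whose length is the number of arcs of $G$ from $v$ to $P$. Paths from $\emptyset$ to $V_{i+1}$ correspond to orderings with all prefixes in $\mathcal P'$, and their lengths count backward arcs. One such ordering is $\sigma_i$ followed by $v_{i+1}$. Let $\sigma_{i+1}$ correspond to a shortest path.

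Suppose that $G$ has a $\mu$-sparse ordering $\pi$ and, by induction, that $\sigma_i$ is optimal for $G[V_i]$. Let $\sigma^*$ be optimal for $G[V_{i+1}]$. Lemma~\ref{lem:exchange}, applied in these two tournaments, shows that $\sigma_i$ and $\sigma^*|_{V_i}$ both have distance at most $144\mu^2$ from $\pi|_{V_i}$. By Lemma~\ref{lem:triangle}, $d(\sigma_i,\sigma^*|_{V_i})\le576\mu^2=r^2$. Hence all prefixes of $\sigma^*$ are in $\mathcal P'$, and $\sigma_{i+1}$ is optimal.
\end{proof}

To run $\mathcal A$ without knowing $\mu(G)$, we need to recognize when $\mu$ is large enough.

\begin{lemma}\label{lem:optsparse}
If $G$ has a $\mu$-sparse ordering $\pi$ with $\mu>0$, then every optimal ordering $\sigma$ is $25\mu$-sparse.
\end{lemma}
\begin{proof}
Let $X<_\sigma Y$ be nonempty, $a:=|X|$, $b:=|Y|$, and $\theta:=12\mu\sqrt{b/a}$. If $b\le\theta$, then $ab\le12\mu\sqrt{ab}$ and we are done. Otherwise, let $L$ be the longest prefix of $\pi$ with $|Y\cap L|\le\theta$. The next vertex of $\pi$ is in $Y$, so more than $\theta$ vertices of $Y$ precede $X\setminus L$ in $\pi$. By Lemma~\ref{lem:exchange}, $|X\setminus L|\le144\mu^2/\theta=12\mu\sqrt{a/b}$.

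Among the arcs from $Y$ to $X$, at most $12\mu\sqrt{ab}$ have their tail in $Y\cap L$, and at most $12\mu\sqrt{ab}$ have their head in $X\setminus L$. The others lead from $Y\setminus L$ to $X\cap L$, so there are at most $\mu\sqrt{ab}$ of them.
\end{proof}

\begin{theorem}\label{thm:fast}
A minimum feedback arc set of a tournament $G$ can be computed in $2^{O(\mu(G))}n^{O(1)}$ time from $G$ alone. For every fractional packing of value $h$ and load $\lambda$, this is
\[
2^{O(\lambda+\sqrt{\tau(G)-h})}\,n^{O(1)}.
\]
\end{theorem}
\begin{proof}
Charikar~\cite{Char} showed that, in any digraph, the maximum of $e(S,T)/\sqrt{|S||T|}$ over nonempty vertex sets $S,T$ can be computed in polynomial time, where $e(S,T)$ counts the arcs from $S$ to $T$. We can therefore test the sparsity of an ordering by applying this, for each prefix, to the arcs that enter the prefix.

For $\mu=1,2,4,\dots$, run $\mathcal A$ with $\mu$ and test whether its output is $25\mu$-sparse. As soon as it is, run $\mathcal A$ with $25\mu$ and return the result. The test certifies $\mu(G)\le25\mu$, so the result is optimal. By Lemmas~\ref{lem:algo} and~\ref{lem:optsparse}, the test succeeds once $\mu\ge\mu(G)$. The second statement is Lemma~\ref{lem:packing} applied to an optimal ordering.
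\end{proof}

\begin{corollary}\label{cor:fast}
FAST with a cost-$t$ packing can be solved in $2^{O(\sqrt{t+\ell})}n^{O(1)}$ time. More generally, it can be solved in $2^{O(c\sqrt t+\sqrt\ell)}n^{O(1)}$ time if the packing is only required to be arc-disjoint and each vertex lies in at most $c\ge1$ of its members.
\end{corollary}
\begin{proof}
Compute all $\tau(H)$, and thus $\ell$, in $2^{O(\sqrt t)}n^{O(1)}$ time~\cite{FP}. Run $\mathcal A$ with $\mu:=\lceil c\sqrt t+\sqrt\ell\rceil$ and accept if the output has at most $k$ backward arcs. The packing has load at most $c\sqrt t$, so in a yes-instance $\mu\ge\mu(G)$ by Lemma~\ref{lem:packing}.
\end{proof}

\section{Cluster Editing}\label{sec:ce}

Let $\Gamma(n,k)\ge1$ be a nondecreasing bound on the time needed to find an optimal \textsc{Cluster Editing} solution of size at most $k$, or to report that there is none. The following lemma combines two ideas of~\cite{BFK}: the neighborhood condition in their reduction rule for \textsc{Cluster Editing}, and their certificates for \textsc{Triangle Deletion}. The new difficulty is that modifications can create new $P_3$s and thereby raise the cost of a part. Keeping the numbers $b_W$ fixed keeps the branching degree bounded nevertheless.

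\begin{lemma}\label{lem:ce}
Given a graph $G$, a partition of its vertices into parts $W$, and integers $0\le b_W\le t$, one can find in $\Gamma(n,t)\cdot n^{O(1)}$ time either a solution of excess zero or a branching set of size at most $2t+3$.
\end{lemma}
\begin{proof}
The \emph{outer neighborhood} of a vertex $v$ in a part $W$ is $N(v)\setminus W$. Let $W_0\subseteq W$ contain the vertices whose outer neighborhood is empty. Let $M_W$ be the set of pairs $uv\subseteq W$ such that $\{u,v,x\}$ induces a $P_3$ for some $x\notin W$. No pair of $M_W$ lies inside $W_0$. We use the first of the following cases that applies.

\emph{Case 1: Some induced $P_3$ meets three parts.} Its three pairs are external and form a branching set.

\emph{Case 2: Two vertices $u,v$ of a part $W$ have outer neighborhoods that are neither equal nor disjoint.} Choose $x,y\notin W$ such that $x$ is adjacent to both $u$ and $v$, and $y$ is adjacent to exactly one of them. Whether or not $uv$ is an edge, one of $\{u,v,x\}$ and $\{u,v,y\}$ induces a $P_3$. So the four external pairs $ux,vx,uy,vy$ form a branching set.

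\emph{Case 3: Some part $W$ satisfies $|M_W|+\tau(G[W_0])>b_W$.} This can be tested in $\Gamma(n,t)\cdot n^{O(1)}$ time. If $M_W=\emptyset$, then every solution has more than $b_W$ pairs inside $W$. Hence the three pairs of any induced $P_3$ in $G[W_0]$ form a branching set.

Otherwise, choose $M\subseteq M_W$ of size $\min\{|M_W|,b_W+1\}$. For each $uv\in M$, choose $x\notin W$ such that $\{u,v,x\}$ induces a $P_3$, and put $ux$ and $vx$ into a set $B_0$. Let $S$ be a solution that avoids $B_0$. Then $M\subseteq S$. Moreover, $S$ has more than $b_W$ pairs inside $W$: either $|M|=b_W+1$, or $M=M_W$ and $S$ has at least $\tau(G[W_0])$ further pairs inside $W_0$. Removing any pair of $M$ from $S$ therefore decreases its excess. Thus $B_0$ together with one pair of $M$ is a branching set of size at most $2(t+1)+1$.

\emph{Case 4: Otherwise.} In each part $W$, modify $M_W$ and an optimal solution for $G[W_0]$. The excess is zero because Case~3 does not apply. Group the vertices of $W$ by their outer neighborhoods. Since Case~2 does not apply, $M_W$ consists exactly of the edges between different groups and the non-edges inside groups other than $W_0$. So, after the modifications, there are no edges between different groups, $W_0$ induces a $P_3$-free graph, and all other groups are cliques. Hence no induced $P_3$ has two or three vertices in $W$. None meets three parts because Case~1 does not apply.
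\end{proof}

\begin{theorem}\label{thm:ce}
\textsc{Cluster Editing with Cost-$t$ Packing} can be solved in $(2t+3)^\ell\cdot\Gamma(n,t)\cdot n^{O(1)}$ time.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:excess}, we have to decide whether there is a solution of excess at most $\ell$. Apply Lemma~\ref{lem:ce}. If it returns a solution, accept. If it returns a branching set, reject if $\ell=0$, and otherwise branch according to Lemma~\ref{lem:branch}. The search tree has depth at most $\ell$, and every node has at most $2t+3$ children.
\end{proof}

B\"ocker's algorithm~\cite{Boe} gives $\Gamma(n,t)=1.62^t\,n^{O(1)}$. Since $(2t+3)^\ell\le\ell!\,e^{2t+3}$, we obtain the following.

\begin{corollary}
\textsc{Cluster Editing with Cost-$t$ Packing} can be solved in time
\[
(2t+3)^\ell\cdot1.62^t\cdot n^{O(1)}=2^{O(t+\ell\log(\ell+1))}n^{O(1)}.
\]
\end{corollary}

The base $2t+3$ is smaller than $1.62^{2t+1}$ for all $t\ge2$. The algorithms of~\cite{FS,KPSXZ} can also be used for $\Gamma$, which replaces $1.62^t$ by $2^{o(t)}$. For constant $t$, using them within the framework of~\cite{BFK} remains asymptotically faster than our search tree.

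\section{Hardness Results}\label{sec:hard}

\subsection{Forbidden subgraphs with at least four vertices}

Call $F$ \emph{hard} if, for some constant $t$, \textsc{$F$-free Editing with Cost-$t$ Packing} is NP-hard for $\ell=0$. Complementing the input shows that $F$ is hard if and only if its complement is.

\begin{theorem}\label{thm:dich}
Every graph with at least four vertices is hard.
\end{theorem}

We first reduce the theorem to a list of base cases. The following lemma adapts a construction of Aravind, Sandeep, and Sivadasan~\cite{ASS} so that it preserves the packing bound.

\begin{lemma}\label{lem:churn}
Let $L$ be the set of vertices of minimum degree in $F$. If $F':=F-L$ is hard, then so is $F$.
\end{lemma}
\begin{proof}
Let $(G,\HH,k)$ be an instance for $F'$ with $\ell=0$. For every injective map $f\colon V(F')\to V(G)$, add $t+1$ new copies of $F[L]$, each joined to the image of $f$ in the way $L$ is joined to $F'$. Call the result $G^+$. Extend each $H\in\HH$ to $H^+$ by the copies that belong to maps into $V(H)$.

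If $G\sd S$ is $F'$-free, then $G^+\sd S$ is $F$-free. Indeed, the new vertices have the minimum degree of $F$, so in an induced $F$ they can only play the roles of $L$. The same holds for $H$ and $H^+$. Conversely, let $S$ be a solution for $H^+$ of size at most $t$. If an induced $F'$ remained in $V(H)$, then one of its $t+1$ copies of $F[L]$ would be untouched and complete it to an $F$. So $S$ restricts to a solution for $H$.

It follows that $H^+$ and $H$ have the same cost, and that optimal solutions for $H^+$ modify only pairs in $V(H)$. Hence the new instance has $\ell=0$, and its tight solutions modify only pairs in $V(G)$. They leave no $F'$ in $V(G)$, as this would extend to an $F$. Thus the two instances are equivalent.
\end{proof}

The treatment of regular graphs in the next lemma follows an idea of Marx and Sandeep~\cite{MS}.

\begin{lemma}\label{lem:list}
Let $F$ have $s\ge4$ vertices, of which at least $s-3$ have minimum degree and at least $s-3$ have maximum degree. Then $F$ or its complement is 3-connected or is one of $C_4$, $C_5$, $K_{2,3}$, the house, the sun, $B_2$, $B_3$, the claw, the bull, $P_4$, and the paw.
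\end{lemma}
\begin{proof}
Suppose that $F$ is $d$-regular. By complementing, assume $s\le2d+1$. If $d=2$, then $F$ is $C_4$ or $C_5$. Let $d\ge3$ and suppose that two vertices separate $F$ into nonempty sides. A vertex on a side of size $a$ has at least $d+1-a$ neighbors in the separator. So both sides have size at least $d-1$, and their sizes are $d-1,d-1$ or $d-1,d$. Then at least $3d-2>2d$ edges enter the separator, which is impossible. Hence $F$ is 3-connected.

If $F$ is not regular, then $2(s-3)\le s$, so $s\le6$. Up to complementation, the graphs with four vertices are $K_4$, $B_2$, $C_4$, the paw, the claw, and $P_4$.

For $s=5$, the sorted degrees are $a,a,c,b,b$ with $a<b$ and $c$ even. Up to complementation, they are $(3,3,4,4,4)$, $(2,2,2,4,4)$, $(2,2,2,3,3)$, or $(1,1,2,3,3)$. These give, in turn, the 3-connected graph $K_5-e$, the book $B_3$, the house or $K_{2,3}$, and the bull.

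For $s=6$, three vertices have degree $a$ and three have degree $b>a$, with $a+b$ even. By complementing, assume $a+b\ge6$. Then $(a,b)$ is $(3,5)$ or $(2,4)$. In the first case, $F$ is the join of a triangle and three independent vertices, which is 3-connected. In the second, the degree sum $12$ forces the vertices of degree four to form a triangle that receives all six edges at the other vertices. So $F$ is the sun.
\end{proof}

For the base cases, we reduce from 3-SAT with exactly three distinct variables per clause and at most four occurrences per variable, which is NP-hard~\cite{Tov}. Let $\varphi$ be such a formula, without unused variables. Let $Z$ be the disjoint union of an edge $x\bar x$ for each variable and a triangle for each clause. The vertices of a triangle are the three \emph{occurrences} $o$ in the clause, and $\lit(o)$ is the literal of $o$.

\begin{construction}\label{con:X}
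Add to $Z$ all edges between $o$ and $\lit(o)$. For a constant $g\ge1$, subdivide every edge $2g$ times and call the result $X$. Partition $V(X)$ into \emph{classes}, one for each component of $Z$, containing this component and its subdivision vertices. On the path from $o$ to $\lit(o)$, put the last two subdivision vertices into the class of $\lit(o)$ and the others into the class of $o$. Edges inside a class are \emph{inner} and the others are \emph{outer}.

Let $X^*$ arise from $X$ by replacing each edge $e=uv$ by a path $u,q_{u,e},q_{v,e},v$. The two new vertices join the class of $u$ and $v$ if $e$ is inner, and form a class of their own otherwise.
\end{construction}

The classes have size $O(g)$ and $X$ has girth more than $6g$. The outer edges form a matching, and at most one of them joins any two classes.

Before the subdivision, the graph has a vertex cover of size $\vc(Z)$ if and only if $\varphi$ is satisfiable~\cite{GJ}. Subdividing an edge twice, or attaching a pendant path with two vertices, increases the vertex cover number by exactly one. So, for $Y\in\{X,X^*\}$ with classes $U_1,U_2,\dots$,
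\begin{equation}\label{eq:vc}
\vc(Y)=\sum_i\vc(Y[U_i])\quad\text{if and only if $\varphi$ is satisfiable.}
\end{equation}

We say that $G$ \emph{represents} $Y$ if there are a pair $p_v$ for each $v\in V(Y)$ and a set $A_e$ inducing $F$ for each $e\in E(Y)$ such that
\begin{enumerate}
\item[(R1)] $|A_e\cap A_f|\le1$ whenever $e$ and $f$ are disjoint,
\item[(R2)] $\{p_v:v\in C\}$ is a solution for $G$ for every vertex cover $C$ of $Y$, and
\item[(R3)] the sets $W_i:=\bigcup_{e\subseteq U_i}A_e$ are disjoint, and $p_v\subseteq W_i$ only if $v\in U_i$.
\end{enumerate}

\begin{lemma}\label{lem:rep}
If, for some constant $g$, a graph representing $X$ or $X^*$ can be constructed in polynomial time, then $F$ is hard.
\end{lemma}
\begin{proof}
Let $G$ represent $Y$. A solution contains a pair in every $A_e$. By (R1), the edges $e$ for which $A_e$ contains a given pair intersect pairwise. They have a common end since $Y$ is triangle-free. Choosing such an end for each pair gives a vertex cover. Thus $\tau(G)\ge\vc(Y)$, and likewise $\tau(G[W_i])\ge\vc(Y[U_i])$.

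The first inequality is an equality by (R2). For the second, apply (R2) to a minimum vertex cover of $Y[U_i]$ together with $V(Y)\setminus U_i$, and use (R3). So the graphs $G[W_i]$ form a packing of cost $O(g)$. By~\eqref{eq:vc}, a tight solution exists if and only if $\varphi$ is satisfiable.
\end{proof}

Gluing copies of $F$ along a \textsc{Vertex Cover} instance of large girth is a classical technique~\cite{Yan}. It settles most base cases.

\begin{lemma}\label{lem:glue}
All 3-connected graphs, $C_4$, $C_5$, $K_{2,3}$, the house, and the sun are hard.
\end{lemma}
\begin{proof}
Fix two disjoint edges of $F$. For $C_4$, $C_5$, $K_{2,3}$, and the house, choose edges that lie in no triangle. For the sun, choose edges outside the central triangle. Let $g:=|E(F)|$. Take disjoint edges $p_v$ for $v\in V(X)$. For each edge $e=uv$ of $X$, add a copy $A_e$ of $F$ and identify its two fixed edges with $p_u$ and $p_v$. Clearly, (R1) and (R3) hold. For (R2), it suffices to show that every subgraph of $G$ isomorphic to $F$, induced or not, is one of the copies $A_e$.

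Let $J$ be a connected subgraph of $G$ with at most $g$ edges that lies in no single copy. Take a minimal set of copies covering the edges of $J$. By the girth of $X$, they correspond to a tree in $X$ with at least two edges. Let $e=uv$ be an edge of this tree with leaf $u$. By minimality, $J$ has a vertex in $A_e\setminus p_v$ and a vertex outside $A_e$. Hence $p_v$ separates $J$. In particular, every triangle lies in a single copy, and the claim holds for 3-connected $F$.

Suppose that $J$ is isomorphic to $C_4$, $C_5$, $K_{2,3}$, or the house. Then $J$ is 2-connected and has at most five vertices. So one side of the separation is a single vertex adjacent to both ends of $p_v$. But $p_v$ lies in no triangle.

Finally, every edge of the central triangle of a sun lies in a second triangle. A non-central triangle of a copy $A_e$ has two edges outside the central triangle. One of these is not a fixed edge, so it lies in no second triangle of $G$. Hence the central triangle of any sun in $G$ is that of some $A_e$. Its edges lie only in triangles of $A_e$, so the sun is $A_e$.
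\end{proof}

\begin{lemma}\label{lem:books}
The books $B_2$ and $B_3$ are hard.
\end{lemma}
\begin{proof}
We represent $X$ for $F=B_p$. Start with $X$. For each class $U_i$, add a vertex $a_i$ adjacent to all of $U_i$, and let $p_v:=a_iv$ for $v\in U_i$. For each outer edge $uv$ with $u\in U_i$ and $v\in U_j$, add the edges $a_iv$ and $a_ju$. Finally, add common neighbors of degree two to the ends of each edge $e$ of $X$ until these ends have exactly $p$ common neighbors. Let $A_e$ consist of $e$ and these $p$ vertices. Then (R3) holds, and (R1) holds because at most one outer edge joins any two classes.

The vertices outside $X$ are pairwise nonadjacent and $X$ is triangle-free. So every triangle consists of an edge $e$ of $X$ and a vertex of $A_e$. Delete $p_v$ for all $v$ in a vertex cover. Every edge of $X$ loses a triangle and now lies in at most $p-1$. All triangles formed by $a_i$ and an inner edge are destroyed. Since the outer edges form a matching, every edge not in $X$ now lies in at most one triangle. Hence no $B_p$ remains.
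\end{proof}

\begin{lemma}\label{lem:claw}
The claw and the bull are hard.
\end{lemma}
\begin{proof}
We represent $X^*$. Below, $v$ ranges over the vertices of $X$ and $e$ over its edges. We write $A_{v,e}$ for the set assigned to the edge $vq_{v,e}$, and $A_e$ for the set assigned to $q_{u,e}q_{v,e}$. In both constructions, (R1) and (R3) are immediate from these sets.

\emph{Claw.} For each $v$, take nonadjacent vertices $y_v,z_v$ and join both to a clique $\{c_{v,e}:e\ni v\}$. For each $e=uv$, add a vertex $m_e$ adjacent to $c_{u,e}$, $c_{v,e}$, and a new pendant vertex $r_e$. Assign the non-edge $y_vz_v$ to $v$ and the edge $c_{v,e}m_e$ to $q_{v,e}$. Let
\[
A_{v,e}:=\{c_{v,e},y_v,z_v,m_e\},\qquad A_e:=\{m_e,r_e,c_{u,e},c_{v,e}\}.
\]
After modifying the pairs of a vertex cover, $m_e$ has degree at most two, and the neighborhoods of $r_e$, $y_v$, and $z_v$ are cliques. The neighborhood of $c_{v,e}$ is a union of two cliques, since $y_vz_v$ was inserted or $c_{v,e}m_e$ was deleted. So no vertex is the center of a claw.

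\emph{Bull.} For each $v$, take a path $x_v,y_v,z_v$ and join $y_v$ and $z_v$ to an independent set $\{c_{v,e}:e\ni v\}$. For each $e=uv$, add a triangle $m_{u,e}m_{v,e}r_e$ and the edges $c_{u,e}m_{u,e}$ and $c_{v,e}m_{v,e}$. Assign the edge $y_vz_v$ to $v$ and the edge $c_{v,e}m_{v,e}$ to $q_{v,e}$. Let
\[
A_{v,e}:=\{x_v,y_v,z_v,c_{v,e},m_{v,e}\},\qquad A_e:=\{c_{u,e},m_{u,e},r_e,m_{v,e},c_{v,e}\}.
\]
A bull needs a triangle in which two vertices each have a neighbor that is adjacent to no other vertex of the triangle. Delete the pairs of a vertex cover. In a surviving triangle $y_vz_vc_{v,e}$, only $y_v$ has such a neighbor. In $m_{u,e}m_{v,e}r_e$, at most one vertex has one. There are no other triangles.
\end{proof}

For the last two graphs, we work with $\varphi$ directly.

\begin{lemma}\label{lem:p4}
The path $P_4$ is hard.
\end{lemma}
\begin{proof}
Take an edge $x\bar x$ for each variable and a vertex $w_C$ for each clause $C$. For each occurrence $o$ in $C$, add a clique $\{b_o,c_o,b'_o,c'_o\}$, the edge $w_Cb'_o$, and a vertex $w_o$ adjacent to $\lit(o)$ and $b_o$. The packing graph of a variable consists of $x,\bar x$, and $w_o,b_o,c_o$ for all its occurrences. The packing graph of $C$ consists of $w_C$ and $b'_o,c'_o$ for its three occurrences.

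In a variable graph, the induced paths $P_o:=(\lit(o),w_o,b_o,c_o)$ pairwise share at most one vertex. So its cost is at least the number of occurrences of the variable. A clause graph contains three induced paths $(c'_o,b'_o,w_C,b'_{o'})$, where $o'$ follows $o$ cyclically. Only $w_C$ lies on all three, so its cost is at least two.

Given an assignment and one selected occurrence per clause, delete $w_ob_o$ if $\lit(o)$ is true and $\lit(o)w_o$ otherwise. Also delete $w_Cb'_o$ for all unselected $o$. This turns each packing graph into a union of stars, so both lower bounds are attained. If all selected literals are true, then every component of the whole graph becomes a star or a $K_4$ with at most one pendant vertex. This is a tight solution.

Conversely, a tight solution modifies exactly one pair in each $P_o$ and no other pair in the variable graphs. In each clause, some edge $w_Cb'_o$ survives; select this occurrence $o$. The induced path $(w_C,b'_o,b_o,w_o)$ has only one other non-external pair, so $w_ob_o$ is deleted. Hence $\lit(o)w_o$ survives. If occurrences $o$ of $x$ and $o'$ of $\bar x$ were both selected, then $(w_o,x,\bar x,w_{o'})$ would remain an induced path. So the selected literals are consistent and satisfy $\varphi$.
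\end{proof}

\begin{lemma}\label{lem:paw}
The paw is hard.
\end{lemma}
\begin{proof}
A graph is paw-free if and only if each component is triangle-free or complete multipartite~\cite{Ola}.

For $v\in V(Z)$, let $w_v:=3$ if $v$ is an occurrence. If $v$ is a literal, let $w_v$ be one more than its number of occurrences. The \emph{block} of $v$ consists of a star $Q_v$ with $w_v$ edges, joined to an independent set of 29 \emph{dummies} and some \emph{terminals}. The terminals are used as follows.
\begin{itemize}
\item For each edge $e=uv$ of $Z$, take terminals $c_{u,e}$ of $u$ and $c_{v,e}$ of $v$. The gadget $R_e$ consists of a path $c_{u,e},x_{u,e},x_{v,e},c_{v,e}$, a vertex $z_e$ adjacent to these four vertices, and pendant neighbors $x'_{u,e}$ of $x_{u,e}$ and $x'_{v,e}$ of $x_{v,e}$.
\item For each occurrence $o$, join a terminal $c_o$ of $o$ to a terminal $c'_o$ of $\lit(o)$.
\end{itemize}
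Each component of $Z$ gives a packing graph consisting of its blocks and gadgets, except that $c_o$ is put into the packing graph of $c'_o$.

Consider a solution that leaves some dummy of each block untouched. Let $K$ be the set of those $v$ for which an edge of $Q_v$ survives. For $v\in K$, the untouched dummy lies in a triangle, so its component is complete multipartite. A terminal of $v$ in this component is nonadjacent to the dummy and therefore has neighborhood exactly $Q_v$. Hence every terminal of $v$ loses all its edges to $Q_v$, of which there are at least two, or all its other edges. This gives the following disjoint sets of modifications.
\begin{enumerate}
\item[(a)] For each $v\notin K$, there are $w_v$ deletions in $Q_v$.
\item[(b)] For each edge $e=uv$ of $Z$, there are at least $2$, $3$, or $5$ modifications if $|e\cap K|$ is $0$, $1$, or $2$, respectively. If $e\cap K=\emptyset$, use the paws $\{c_{u,e},x_{u,e},z_e,x'_{u,e}\}$ and $\{c_{v,e},x_{v,e},z_e,x'_{v,e}\}$. Otherwise, count two deletions at the terminal of each vertex in $e\cap K$, and use the paw $\{x_{u,e},x_{v,e},z_e,x'_{u,e}\}$.
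\item[(c)] For each $o$ with $o\in K$ or $\lit(o)\in K$, there is a deletion at $c_o$ or $c'_o$.
\end{enumerate}
For every $K$, these numbers are attained. Delete the edges of $Q_v$ for $v\notin K$, and all edges that leave the blocks of vertices in $K$. In $R_e$, also delete $x_{u,e}z_e$ and $x_{v,e}z_e$ if $e\cap K=\emptyset$, and only $x_{v,e}z_e$ if, say, $u\in K$. The blocks of $K$ become complete multipartite components and the rest is triangle-free.

The same count applies to each packing graph on its own. A clause graph with $j$ occurrences in $K$ costs $15-j+\binom j2$. This is $14$ for $j\in\{1,2\}$ and $15$ otherwise. A variable graph with $s\le4$ occurrences costs $4+s$, plus one if both literals are in $K$. Optimal solutions of packing graphs thus have size at most 14 and touch at most 28 dummies. So the count applies to them, and also to tight solutions of $G$.

The cost of $K$ in $G$ is the sum of its costs in the packing graphs plus the number of occurrences $o\in K$ with $\lit(o)\notin K$. Hence a tight solution exists if and only if some $K$ contains one or two occurrences of each clause, the literals of all these occurrences, and no two opposite literals. This holds if and only if $\varphi$ is satisfiable.
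\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
We use induction on the number of vertices. If removing the vertices of minimum degree from $F$ or from its complement leaves at least four vertices, apply Lemma~\ref{lem:churn}. Otherwise Lemma~\ref{lem:list} applies, and each graph listed there is hard by Lemmas~\ref{lem:glue}--\ref{lem:paw}.
\end{proof}

Up to complementation, the graphs with three vertices are $K_3$ and $P_3$, and smaller graphs give trivial problems. Together with the algorithms of~\cite{BFK}, this yields the dichotomy.

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, \textsc{$F$-free Editing with Cost-$t$ Packing} is fixed-parameter tractable with respect to $(t,\ell)$ if and only if $F$ has at most three vertices.
\end{corollary}

\subsection{The logarithmic factor for three-vertex graphs}

Both \textsc{Triangle Deletion} and \textsc{Cluster Editing} now have the exponent $O(t+\ell\log(\ell+1))$. We show that one unit of excess can indeed carry a logarithmic number of bits.

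\begin{theorem}\label{thm:log}
For both \textsc{Triangle Deletion} and \textsc{Cluster Editing}, there is a polynomial-time reduction from 3-SAT with $m$ clauses to the problem with a cost-$t$ packing such that $t=O(m^{5/6})$ and $\ell=O(m/\log m)$.
\end{theorem}

We encode several variables by one choice, as is common in lower bounds of the form $2^{\Omega(k\log k)}$~\cite{LMS}. The packing graphs unpack these choices at no cost in $\ell$.

\begin{construction}\label{con:tokens}
Let $\varphi$ have $m\ge2^{12}$ clauses, none containing a variable twice, and let $w:=\lfloor(\log m)/12\rfloor$. Partition the clauses into at most $\lceil m^{1/3}\rceil$ \emph{groups} of size at most $\lceil m^{2/3}\rceil$. Give each group private copies of its variables. If a variable occurs in the groups $i_1<\dots<i_r$, assign it to each pair $\{i_j,i_{j+1}\}$. For each pair of groups, partition the assigned variables into as few \emph{bundles} of size at most $w$ as possible. A \emph{token} is a bundle together with a truth assignment to it.
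\end{construction}

The number $\beta$ of bundles is at most $3m/w+\lceil m^{1/3}\rceil^2=O(m/\log m)$. Each group has $O(m^{2/3})$ bundles, each with at most $2^w\le m^{1/12}$ tokens. The formula $\varphi$ is satisfiable if and only if the groups have satisfying assignments that agree on every bundle.

\begin{proof}[Proof of Theorem~\ref{thm:log} for \textsc{Triangle Deletion}]
For group $i$, build a graph $X_i$ from disjoint cliques. There is one on the two literals of each private variable, one on the occurrences in each clause, and one on copies of the tokens of each bundle. Join every occurrence and every token to the literals that contradict it. Let $c_i$ be the number of cliques and $s_i:=|V(X_i)|+|E(X_i)|=O(m^{5/6})$. The packing graph $H_i$ arises from $X_i$ by subdividing every edge twice and adding a vertex $a_i$ adjacent to all vertices.

An independent set $I$ of $X_i$ gives a solution for $H_i$ of size $s_i-|I|$. Delete $a_iv$ for $v\in V(X_i)\setminus I$ and, for each edge of $X_i$, the edge from $a_i$ to a suitable subdivision vertex. Conversely, let $S_i$ be a solution for $H_i$ and let $I_0:=\{v\in V(X_i):a_iv\notin S_i\}$. For each edge of $X_i$, the set $S_i$ contains an edge at its subdivision vertices, and two such edges if both ends are in $I_0$. So $I_0$ contains an independent set $I_i$ with $|S_i|\ge s_i-|I_i|$. In particular, $\tau(H_i)\ge s_i-c_i$.

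For every token, with copies $v\in V(X_i)$ and $v'\in V(X_j)$, add the edges $vv'$, $a_iv'$, and $a_jv$. The only new triangles are $a_ivv'$ and $a_jvv'$. Let $k:=\beta+\sum_i(s_i-c_i)$, so that $\ell\le\beta$.

A satisfying assignment gives independent sets that meet all cliques and choose the same token at both ends of each bundle. Together with the edges $vv'$ of the chosen tokens, they give a solution of size $k$.

Conversely, take a solution of size at most $k$ and derive the sets $I_i$ from it. Every token with a copy in some $I_i$ requires the deletion of one of its three external edges. Hence the number of these tokens plus the number of cliques missed by the sets $I_i$ is at most $\beta$. Each bundle contributes at least one to this sum, and exactly one only if both its cliques are met in the same token. So no clique is missed, and the groups are satisfied by assignments that agree on all bundles.
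\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log} for \textsc{Cluster Editing}]
Regard each token as a new variable shared by its two groups. Let $\psi_i$ consist of the clauses of group $i$, a \emph{selector clause} for each of its bundles, and binary clauses. The selector clause is the disjunction of the tokens of the bundle. The binary clauses state that each token implies its assignment on the private variables of the group. Then $\psi:=\bigwedge_i\psi_i$ is satisfiable if and only if $\varphi$ is. In that case, exactly one token per bundle needs to be true. Each $\psi_i$ has length $O(m^{3/4}\log m)$.

We extend the gadgets of Komusiewicz and Uhlmann~\cite{KU}. The gadget of a private variable is an even cycle of length at least six whose edges are alternately \emph{true} and \emph{false}. The gadget of a token is an alternating path whose first, last, and middle edges are false. Removing the middle edge leaves two halves of odd order, one for each group.

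For each clause of $\psi_i$, add a clause vertex. For each literal of the clause, \emph{reserve} an edge in the corresponding cycle or in the half of group $i$, and join the clause vertex to both ends. This edge is true for a positive literal and false for a negative one. Selector clauses reserve the true edges closest to the ends of the paths. We choose the reserved edges pairwise disjoint, with gadgets of size linear in their number. The resulting graph $G$ has no $C_4$ subgraph, and each triangle consists of a clause vertex and one of its reserved edges. Let $H_i$ consist of the cycles, halves, and clause vertices of $\psi_i$. It has $O(m^{3/4}\log m)$ edges.

For a vertex set $C$ spanning $e(C)$ edges, let $\gain(C):=2e(C)-\binom{|C|}2$. The cost of a partition into clusters is the number of edges of the graph minus the total gain. Let $z(C)$ be the number of clause vertices in $C$, and let $\nu(C)$ be the maximum size of a matching of gadget edges in $C$. We claim that
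\begin{equation}\label{eq:gain}
\gain(C)\le\nu(C)+z(C)\quad\text{unless $C$ is a triangle.}
\end{equation}
A graph on $s$ vertices without a $C_4$ subgraph has at most $s(1+\sqrt{4s-3})/4$ edges~\cite{Rei}. So the gain is at most $2,2,1$ for $|C|=4,5,6$, and at most $0$ for $|C|\ge7$. For $|C|\le3$, it is at most $1$ unless $C$ is a triangle. A positive gain requires an edge, so $\nu(C)+z(C)\ge1$. A gain of $2$ requires four vertices with four edges or five vertices with six edges. Then $C$ contains a triangle and $\nu(C)+z(C)\ge2$. This proves~\eqref{eq:gain}.

A triangle has gain $3=\nu(C)+z(C)+1$. Given a clustering, let $M$ be a union of maximum matchings of gadget edges in its clusters. Call a clause \emph{served} if $M$ contains one of its reserved edges. The total gain is then at most $|M|$ plus the number of clauses plus the number of served clauses. This also holds in each $H_i$.

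Let $G$ have $2N$ gadget vertices, $m'$ clause vertices, and $T$ tokens. The $2T$ halves have odd order, so the maximum gains of the $H_i$ sum to at most $N-T+2m'$. The $H_i$ contain all but $T$ edges of $G$. Hence $h(\HH)\ge|E(G)|-N-2m'$. Let $k:=|E(G)|-N-2m'+\beta$, so that $\ell\le\beta$.

Suppose that $\psi$ has a satisfying assignment with one true token per bundle. In every gadget, take the edges labeled with the value of its variable. These form a matching of size $N-\beta$. Use them as clusters and add each clause vertex to one of its reserved edges. The gain is $N-\beta+2m'$ and the cost is $k$.

Conversely, in a clustering of cost at most $k$, the deficiency $N-|M|$ plus the number of unserved clauses is at most $\beta$. The only perfect matching of a token path consists of its false edges. So a path that serves a selector clause has deficiency at least one. Each bundle thus contributes at least one through its paths and its two selector clauses. It contributes exactly one only if one path of deficiency one serves both clauses and its other paths are perfectly matched.

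Equality must therefore hold for every bundle, all clauses are served, and all cycles are perfectly matched. On a path that serves both selector clauses, the two ends are unmatched, so $M$ consists of its true edges there. Thus $M$ uses only one type of edge in each gadget and defines an assignment satisfying $\psi$.
\end{proof}

\begin{corollary}
If \textsc{Triangle Deletion} or \textsc{Cluster Editing} with a cost-$t$ packing can be solved in $2^{O(t+\ell)}n^{O(1)}$ time, then 3-SAT can be solved in $2^{O(m/\log m)}$ time. Under the Satisfiability Hypothesis, neither problem can be solved in $2^{O((t+\ell)^{1-\varepsilon})}n^{O(1)}$ time for any $\varepsilon>0$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

For FAST, the parameter $t+\ell$ now gives the same form of running time as the solution size. For \textsc{Cluster Editing} and \textsc{Triangle Deletion}, a logarithmic factor remains in the exponent. Our reduction ties it to 3-SAT when $t$ is a power of $\ell$, but says nothing for slowly growing $t$. It is also open whether the problem kernels with $O(t\ell)$ vertices from~\cite{BFK} can be made smaller. Finally, our hardness proofs pack graphs larger than $F$, and the constant $t$ may depend on $F$. They leave open the case in which only copies of $F$ are packed, which is of particular interest for $K_4$ and, as asked in~\cite{CDFG}, for $P_4$.

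\end{document}
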